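\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tp}[2]{(t'_{#1})^{#2}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{propn}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{note}{Note}

\begin{document}

\title{The full twist and Markov traces on generalized and cyclotomic
Hecke algebras of type $\mathcal B$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Jones \cite{J} obtained the homfly-pt polynomial from Ocneanu's trace on the
Hecke algebras of type $\mathcal A$. For links in a solid torus the relevant
braid groups are the Artin groups of type $\mathcal B$, which have one more
generator $t$. Markov traces on their Iwahori--Hecke algebras were constructed
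in \cite{L1,GL}.

\bigbreak
In \cite{L2} Lambropoulou allowed $t$ to satisfy a polynomial equation of any
degree $d$, or no equation at all. This gives the cyclotomic algebras
$\cH_n(q,d)$ and the generalized algebras $\cH_n(q,\infty)$. Her main result,
\cite[Theorem 6]{L2}, says that each of these towers carries a unique trace with
$\tr(1)=1$ and
\[
\tr(ag_n)=z\tr(a),\qquad \tr\bigl(a\tp nk\bigr)=s_k\tr(a)
\]
for $a$ in the $n$th algebra. Here
$t'_n=g_n\cdots g_1tg_1^{-1}\cdots g_n^{-1}$, and the parameters $z$ and $s_k$
are arbitrary ($k\neq0$, and $0<k<d$ in the cyclotomic case). Her proof starts
from Artin's combing and the basis theorem of Ariki and Koike \cite{AK}, passes
through three inductive bases, and ends with a case analysis of the identity
$\tr(xy)=\tr(yx)$. The longest case is
\[
\tr\bigl(g_n\cdot a\tp nk\bigr)=\tr\bigl(a\tp nk\cdot g_n\bigr).\tag{$*$}
\]

The work closest to ours is the second proof, by Ogievetsky and Poulain d'Andecy
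\cite{OP}, extended to Yokonuma--Hecke algebras in \cite{CP}. They obtain an
inductive basis by writing down induced modules and verifying the defining
relations case by case. From this basis they construct relative traces
(cf.\ \cite{IO}), whose composition is the Markov trace. Other constructions
cover parts of the theorem. Orellana and Ram \cite{OR} realize the traces as
quantum traces for parameters coming from highest weights. For $d=2$, Tolmachov
and Zhylinskyi \cite{TZ} give a short construction from the symmetrizing trace
of a finite Coxeter group, using Jucys--Murphy elements and a duality property
of the full twist.

\bigbreak
In this paper we give a short proof of the whole theorem, over any commutative
ring. The main point is that $(*)$ need not be checked. The elements $\tp nk$
are convenient for \emph{defining} the trace. For \emph{proving that it is a
trace} they can be replaced by the powers of the full twist. These are central,
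so the counterpart of $(*)$ takes one line.

There are two further savings. The inductive basis is shown to be independent by
setting $q=1$ in a module on integer sequences, so no induced modules have to be
constructed. And the cyclotomic traces are obtained from the generalized ones by
passing to the quotient, so no cyclotomic basis is needed. The only outside
result used in the construction is the standard basis of the Hecke algebra of
the symmetric group.

\bigbreak
Most ingredients are known, and we prove them for completeness. The basis in
Theorem~\ref{basis} is that of \cite{L2}. The relative traces of
Lemma~\ref{rel}, the identity behind Lemma~\ref{comm}(ii) and its use for
spanning come from \cite{OP}. The module in Lemma~\ref{module} is a form of the
regular representation of Iwahori and Matsumoto \cite{IM}, and specializing to
$q=1$ is a standard device. Lemma~\ref{central} is classical, and
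Theorem~\ref{twist} is a form of the Mackey decomposition that follows from
Bernstein's presentation \cite{Lu}. What we have not found in the literature is
the use of Theorem~\ref{twist} to prove the trace property.

\bigbreak
Section~2 gives the inductive basis and Section~3 the decomposition by the full
twist. The traces are constructed in Section~4. Section~5 recalls the resulting
knot invariants.

\section{An inductive basis for $\cH_n(q,\infty)$}

Let $R$ be a commutative ring, let $q\in R$ be invertible, and put $c=q-1$.

\begin{defn}
For $n\geq1$, the \emph{generalized Hecke algebra} $\cH_n=\cH_n(q,\infty)$ is
the $R$-algebra with generators $t^{\pm1},g_1,\dots,g_{n-1}$ and relations
\begin{gather*}
tg_1tg_1=g_1tg_1t,\qquad tg_i=g_it\quad(i>1),\\
g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1},\qquad g_ig_j=g_jg_i\quad(|i-j|>1),\qquad
g_i^2=cg_i+q.
\end{gather*}
We put $\cH_0=R$.
\end{defn}

\begin{defn}
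Let $d\geq1$, let $u_1,\dots,u_d\in R$ be invertible, and put
$f(t)=(t-u_1)\cdots(t-u_d)$. The \emph{cyclotomic Hecke algebra} $\cH_n(q,d)$ is
the quotient of $\cH_n$ by the two-sided ideal generated by $f(t)$.
\end{defn}

The symbol $\cH_n$ always means the generalized algebra. We view $\cH_{n+1}$ as
an $\cH_n$-bimodule through the natural homomorphism, which will turn out to be
injective. Put
\[
\delta_n=g_n\cdots g_1,\qquad t'_n=\delta_nt\delta_n^{-1},\qquad
M_n=\operatorname{span}_R\{ag_nb\mid a,b\in\cH_n\}\subset\cH_{n+1},
\]
with $\delta_0=1$ and $M_0=0$. We shall constantly use that $g_n=c+qg_n^{-1}$
and that $g_n$ commutes with $\cH_{n-1}$. The braid relations among the $g_i$
give
\begin{equation}\label{shift}
g_i\delta_n=\delta_ng_{i+1}\quad(1\leq i<n),\qquad\text{and so}\qquad
\delta_{n-1}\delta_n=\delta_n\,g_n\cdots g_2 .
\end{equation}
For $n\geq1$ we also have
\begin{equation}\label{sandwich}
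g_nM_{n-1}g_n\subset M_n,\qquad\qquad
g_n\tp{n-1}kg_n\equiv q\,\tp nk \pmod{M_n}.
\end{equation}
The first follows from $g_ng_{n-1}g_n=g_{n-1}g_ng_{n-1}$. For the second,
replace the last $g_n$ by $c+qg_n^{-1}$.

\begin{lem}\label{comm}
Let $n\geq1$, $k\in\ZZ$ and $w=\delta_{n-1}^{-1}g_n\delta_{n-1}$. Then
\begin{itemize}
\item[(i)] $t'_n$ commutes with $g_1,\dots,g_{n-1}$;
\item[(ii)] $t\,\tp nk-\tp nk\,t=q^{-1}c\,(wt^k-t^kw)\,t$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{shift}. For (ii), since $g_1tg_1$ commutes with
$t^k$,
\[
t\cdot g_1t^kg_1^{-1}=g_1^{-1}t^kg_1\cdot t
=g_1t^kg_1^{-1}\cdot t+q^{-1}c\,(g_1t^k-t^kg_1)\,t ,
\]
where the second step uses $g_1^{-1}=q^{-1}(g_1-c)$. Now conjugate by
$u=g_n\cdots g_2$. This element commutes with $t$, and
$ug_1u^{-1}=\delta_nu^{-1}=\delta_{n-1}^{-1}\delta_n=w$ by \eqref{shift}.
\end{proof}

\begin{propn}\label{span}
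For $n\geq0$ we have $\cH_{n+1}=M_n+\sum_{k\in\ZZ}\cH_n\tp nk$.
\end{propn}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. The right-hand side $N$ is
a left $\cH_n$-module containing $1$. It suffices to show that $N$ is stable
under right multiplication by the generators.

By Lemma~\ref{comm}, the element $\tp nk$ commutes modulo $M_n$ with
$g_1,\dots,g_{n-1}$ and $t$. Multiplying (ii) by $t^{-1}$ on both sides gives
the same for $t^{-1}$. So $N$ is stable under these generators. As for $g_n$, we
have $\tp nkg_n=g_n\tp{n-1}k\in M_n$, while $g_n\cH_ng_n\subset N$ by the
induction hypothesis and \eqref{sandwich}.
\end{proof}

For independence we use the following standard fact \cite[\S7.1]{H}. The Hecke
algebra of the symmetric group $S_n$ has a basis $(T_v)_{v\in S_n}$. For an
adjacent transposition $r$, the product $T_rT_v$ equals $T_{rv}$ if $rv$ has
more inversions than $v$, and $qT_{rv}+cT_v$ otherwise. The elements $T_r$
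satisfy the braid relations and $T_r^2=cT_r+q$.

\begin{lem}\label{module}
Let $R=\ZZ[q^{\pm1}]$. Let $V$ be the free $R$-module on symbols
$[a_1,\dots,a_n]$, where the $a_i$ are integers, pairwise incongruent modulo
$n$. Then $\cH_n$ acts on $V$ in such a way that, at $q=1$, the generator $g_i$
exchanges $a_i$ and $a_{i+1}$, and $t$ adds $n$ to $a_1$.
\end{lem}

\begin{proof}
For $n=1$ this is clear, so let $n\geq2$. With $a,b$ in positions $i,i+1$, put
\[
g_i[\dots,a,b,\dots]=
\begin{cases}
[\dots,b,a,\dots]&\text{if }a<b,\\
q\,[\dots,b,a,\dots]+c\,[\dots,a,b,\dots]&\text{if }a>b.
\end{cases}
\]
On the rearrangements of one increasing sequence this is the multiplication rule
just quoted. So the relations among the $g_i$ hold. The invertible operator
\[
\pi[a_1,\dots,a_n]=[a_2,\dots,a_n,a_1+n]
\]
satisfies $\pi g_{i+1}=g_i\pi$ for $1\leq i\leq n-2$, and
$\pi^2g_1=g_{n-1}\pi^2$. Indeed, in each case the two entries concerned are
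moved together and their difference is unchanged.

Put $\delta=\delta_{n-1}$ and define $t=\delta^{-1}\pi$. By \eqref{shift}, $t$
commutes with $g_2,\dots,g_{n-1}$. Write $\delta=ug_1$ with
$u=g_{n-1}\cdots g_2$. Then $\pi^2=\delta u\,tg_1t$, and \eqref{shift} gives
$g_{n-1}\delta u=\delta^2=\delta ug_1$. So $\pi^2g_1=g_{n-1}\pi^2$ reads
\[
\delta u\cdot tg_1tg_1=\delta u\cdot g_1tg_1t,
\]
which gives the remaining relation. At $q=1$ the operator $\delta$ moves the
first entry to the end, so $t$ acts as stated.
\end{proof}

Define families $\cL_n$ in $\cH_n$ by $\cL_1=\{t^k\}_{k\in\ZZ}$ and
$\cL_{n+1}=\{\tp nk\}_{k\in\ZZ}\sqcup g_n\cL_n$. Thus $\cL_n$ consists of the
elements
\[
g_{n-1}\cdots g_i\,\tp{i-1}k\qquad(1\leq i\leq n,\ k\in\ZZ),
\]
where the product $g_{n-1}\cdots g_i$ is empty for $i=n$.

\begin{thm}\label{basis}
For $n\geq1$, the family $\cL_n$ is a basis of $\cH_n$ as a left
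$\cH_{n-1}$-module. In particular $\cH_{n-1}$ embeds in $\cH_n$.
\end{thm}

\begin{proof}
If $\cL_n$ spans $\cH_n$ over $\cH_{n-1}$, then $g_n\cL_n$ spans $M_n$ over
$\cH_n$. So spanning follows by induction from Proposition~\ref{span}. Hence the
products $b_1\cdots b_n$ with $b_m\in\cL_m$ span $\cH_n$ over $R$, and it
suffices to show for every $n$ that they are linearly independent. We may take
$R=\ZZ[q^{\pm1}]$, since the general case follows by extension of scalars.

At $q=1$ the element $g_{m-1}\cdots g_i\tp{i-1}k$ of $\cL_m$ adds $kn$ to the
$i$th entry of a symbol and moves that entry to position $m$. It does not touch
later positions. Since the entries are incongruent modulo $n$, the last entry of
$b_1\cdots b_n[1,\dots,n]$ determines $b_n$, the previous entry then determines
$b_{n-1}$, and so on. Thus at $q=1$ distinct products give distinct symbols.

Suppose there were a nontrivial linear relation among the products. Apply it to
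$[1,\dots,n]$. As $V$ is free, we may divide the resulting relation by the
largest power of $q-1$ dividing all its coefficients. Setting $q=1$ then gives a
nontrivial relation among distinct symbols, which is impossible.
\end{proof}

\section{A decomposition by the full twist}

Put $t_0=t$ and $t_n=g_nt_{n-1}g_n$. The \emph{full twist} in $\cH_{n+1}$ is the
invertible element $\theta_n=t_0t_1\cdots t_n$.

\begin{lem}\label{central}
The element $t_n$ commutes with $\cH_n$, and $\theta_n$ is central in
$\cH_{n+1}$.
\end{lem}

\begin{proof}
Let $n\geq1$. The element $t_n=g_n\cdots g_2(g_1tg_1)g_2\cdots g_n$ commutes
with $t$ because each factor does. It commutes with $g_i$ for $i<n$ by
\eqref{shift} and the same identity read backwards. In particular the $t_j$
commute with one another. Finally, $g_i$ commutes with $t_j$ for $j\neq i-1,i$,
and $g_i\,t_{i-1}t_i=g_it_{i-1}g_it_{i-1}g_i=t_it_{i-1}\,g_i$.
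\end{proof}

We can now replace $t'_n$ by $\theta_n$ in Proposition~\ref{span}.

\begin{thm}\label{twist}
For $n\geq1$ we have $\cH_{n+1}=M_n+\sum_{k\in\ZZ}\cH_n\theta_n^k$.
\end{thm}

\begin{proof}
Call the right-hand side $U$. Since $\theta_n^k=\theta_{n-1}^kt_n^k$, we have
$U=M_n+\sum_k\cH_nt_n^k$. The element $t_n$ commutes with $\cH_n$, and both
\[
g_nt_n=c\,t_n+q\,t_{n-1}g_n\qquad\text{and}\qquad
g_nt_n^{-1}=q^{-1}t_{n-1}^{-1}(g_n-c)
\]
lie in $U$. Hence $Ut_n^{\pm1}\subset U$. Next, for all $n\geq0$ and $k\in\ZZ$,
\[
\tp nk\,t_n\equiv q^n\,\tp n{k+1}\pmod{M_n}.
\]
This is trivial for $n=0$. It follows by induction from \eqref{sandwich},
because $\tp nkt_n=g_n\bigl(\tp{n-1}kt_{n-1}\bigr)g_n$.

Therefore $\tp nk\in U$ if and only if $\tp n{k+1}\in U$. As $1\in U$, all
powers of $t'_n$ lie in $U$, and Proposition~\ref{span} gives $U=\cH_{n+1}$.
\end{proof}

\section{Construction of Markov traces}

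We now prove Lambropoulou's theorem. The setting of \cite{L2} is recovered by
taking $R=\ZZ[q^{\pm1},u_1^{\pm1},u_2^{\pm1},\dots]$, with $z$ and the $s_k$
either chosen in this ring or adjoined to it as indeterminates.

\begin{thm}[{\cite[Theorem 6]{L2}}]\label{main}
Let either $A_n=\cH_n(q,\infty)$ and $K=\ZZ\setminus\{0\}$, or
$A_n=\cH_n(q,d)$ and $K=\{1,\dots,d-1\}$. For any $z\in R$ and $s_k\in R$
$(k\in K)$ there is a unique $R$-linear map $\tr:\bigcup_{n\geq1}A_n\to R$ such
that, for all $n\geq1$,
\[
\begin{array}{lll}
1)&\tr(ab)=\tr(ba)&\quad a,b\in A_n,\\[2pt]
2)&\tr(1)=1,&\\[2pt]
3)&\tr(ag_n)=z\tr(a)&\quad a\in A_n,\\[2pt]
4)&\tr\bigl(a\tp nk\bigr)=s_k\tr(a)&\quad a\in A_n,\ k\in K.
\end{array}
\]
\end{thm}

\begin{note}
A linear map on $\bigcup_nA_n$ is a family of linear maps compatible with the
homomorphisms $A_n\to A_{n+1}$. In the cyclotomic case these homomorphisms are
injective by \cite{AK}. This justifies the union sign but plays no part in the
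proof.
\end{note}

The construction uses the following relative traces. Throughout we put $s_0=1$.

\begin{lem}\label{rel}
Let $z$ and $s_k$ $(k\neq0)$ be elements of $R$. There are $\cH_n$-bimodule maps
$E_n:\cH_{n+1}\to\cH_n$ $(n\geq0)$ such that $E_n\bigl(\tp nk\bigr)=s_k$ for all
$k\in\ZZ$ and, for $n\geq1$,
\[
E_n(g_n)=z,\qquad E_n(g_nag_n^{-1})=E_{n-1}(a)\quad(a\in\cH_n).
\]
\end{lem}

\begin{proof}
By Theorem~\ref{basis} we may define a left $\cH_n$-linear map by
\[
E_n\bigl(\tp nk\bigr)=s_k,\qquad E_n(g_nb)=zb\quad(b\in\cL_n).
\]
For $n=0$ only the first rule applies and there is nothing to prove. Let
$n\geq1$. Since $g_n$ commutes with $\cH_{n-1}$, expanding $b$ in the basis
$\cL_n$ gives
\[
E_n(ag_nb)=z\,ab\qquad\text{for all }a,b\in\cH_n .
\]
So $E_n$ is right $\cH_n$-linear on $M_n$. Moreover it sends both $wt^{k+1}$ and
$t^kwt$ to $zt^{k+1}$, so it kills the right-hand side of
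Lemma~\ref{comm}(ii). Hence, for $h\in\{t,g_1,\dots,g_{n-1}\}$,
Lemma~\ref{comm} gives
\[
E_n\bigl(\tp nkh\bigr)=E_n\bigl(h\tp nk\bigr)=s_kh .
\]
By Proposition~\ref{span}, $E_n(xh)=E_n(x)h$ for these $h$ and all
$x\in\cH_{n+1}$. Replacing $x$ by $xt^{-1}$ gives the same for $h=t^{-1}$. Thus
$E_n$ is a bimodule map.

Both sides of the last formula of the lemma are $\cH_{n-1}$-bimodule maps in
$a$. By Proposition~\ref{span} it suffices to take $a=\tp{n-1}k$ and, if
$n\geq2$, $a=g_{n-1}$. In the first case both sides equal $s_k$. In the second
both equal $z$, because $g_ng_{n-1}g_n^{-1}=g_{n-1}^{-1}g_ng_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Uniqueness.} Each $t'_n$ is conjugate to $t$. So in the cyclotomic case
$f(t'_n)=0$, and every power of $t'_n$ is a linear combination of those with
exponent $0,\dots,d-1$. In both cases, then, Proposition~\ref{span} shows that
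$A_{n+1}$ is spanned by the elements $a$, $ag_nb$ and $a\tp nk$ with
$a,b\in A_n$ and $k\in K$. Since $\tr(ag_nb)=\tr(bag_n)$, the rules determine
$\tr$ on $A_{n+1}$ from its values on $A_n$. On $A_1$ it is determined by
$\tr(1)=1$ and $\tr(t^k)=\tr\bigl(\tp1k\bigr)=s_k$ for $k\in K$.

\medskip\noindent
\emph{Existence for $\cH_n(q,\infty)$.} On $\cH_{n+1}$ define
\[
\tr=E_0\circ E_1\circ\cdots\circ E_n .
\]
These maps are compatible, because $E_n$ is the identity on $\cH_n$. Rules 2),
3) and 4) follow at once from Lemma~\ref{rel}.

We prove rule 1) by induction. It holds on the commutative algebra $\cH_1$.
Assume that it holds on $\cH_n$. For $a\in\cH_n$ and $x\in\cH_{n+1}$ we get
\begin{equation}\label{partial}
\tr(ax)=\tr\bigl(aE_n(x)\bigr)=\tr\bigl(E_n(x)a\bigr)=\tr(xa).
\end{equation}
The elements $y\in\cH_{n+1}$ with $\tr(yx)=\tr(xy)$ for all $x\in\cH_{n+1}$ form
a subalgebra. So it remains to prove $\tr(gx)=\tr(xg)$ for $g=g_n$. By
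Theorem~\ref{twist} there are two cases, with $a,b\in\cH_n$.

\smallskip\noindent
$\bullet$ Let $x=a\theta_n^k$. Since $\theta_n$ is central, \eqref{partial}
gives
\[
\tr(gx)=\tr(g\theta_n^k\cdot a)=\tr(a\cdot g\theta_n^k)=\tr(xg).
\]

\noindent
$\bullet$ Let $x=agb$. From $gag=c\,ga+q\,gag^{-1}$ and Lemma~\ref{rel} we get
$E_n(gagb)=cz\,ab+q\,E_{n-1}(a)b$. Hence
\[
\tr(gagb)=cz\tr(ab)+q\tr\bigl(E_{n-1}(a)E_{n-1}(b)\bigr).
\]
By the induction hypothesis this is symmetric in $a$ and $b$. Using
\eqref{partial} once more,
\[
\tr(gx)=\tr(gbg\cdot a)=\tr(a\cdot gbg)=\tr(xg).
\]

\medskip\noindent
\emph{Existence for $\cH_n(q,d)$.} The polynomial $f$ is monic with invertible
constant term, so $R[t^{\pm1}]/(f)$ has the basis $1,t,\dots,t^{d-1}$. Let $s$
be the linear form on $\cH_1=R[t^{\pm1}]$ that vanishes on the ideal $(f)$ and
has $s(t^k)=s_k$ for $0\leq k<d$. Take the trace just constructed, with
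parameters $z$ and $s(t^k)$, $k\in\ZZ$, so that $E_0=s$. The map
$F=E_1\circ\cdots\circ E_{n-1}:\cH_n\to\cH_1$ is left $\cH_1$-linear. Hence, for
all $x,y\in\cH_n$,
\[
\tr\bigl(xf(t)y\bigr)=\tr\bigl(f(t)yx\bigr)=s\bigl(f(t)F(yx)\bigr)=0 .
\]
So $\tr$ passes to every $\cH_n(q,d)$, where it inherits rules 1)--4).
\end{proof}

\section{Invariants of knots in the solid torus}

We recall how Theorem~\ref{main} yields the invariants of
\cite[Section 5]{L2}. Let $B_{1,n}$ be the Artin group of type $\mathcal B_n$,
with generators $t,\sigma_1,\dots,\sigma_{n-1}$. By \cite{L1}, closing braids
identifies isotopy classes of oriented links in the solid torus with elements of
$\bigsqcup_nB_{1,n}$ modulo conjugation and the moves
$\alpha\sim\alpha\sigma_n^{\pm1}$ for $\alpha\in B_{1,n}$.

Suppose that $z$ is invertible and that $\lambda=(z-c)/(qz)$ has an invertible
square root in $R$. Rule 3) gives $\tr(ag_n^{-1})=\lambda z\tr(a)$ for
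$a\in A_n$. For $\alpha\in B_{1,n}$, let $\bar\alpha\in A_n$ be its image under
$t\mapsto t$, $\sigma_i\mapsto g_i$, and let $e$ be its exponent sum in the
$\sigma_i$. Then
\[
\mathcal X_{\widehat\alpha}
=\bigl(z\sqrt\lambda\bigr)^{1-n}\bigl(\sqrt\lambda\bigr)^{e}\,\tr(\bar\alpha)
\]
is unchanged by both kinds of move. It therefore depends only on the isotopy
class of the closed braid $\widehat\alpha$.

\end{document}
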